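# Autotopies of n-ary quasigroups: the extremes for every order and the full spectrum for order 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorkunov, Krotov and Potapov proved that an $n$-ary quasigroup of order 4 has between $2^{\lfloor n/2\rfloor+2}$ and $6\cdot4^n$ autotopies. We determine the exact maximum and minimum for every order $q$ and all large $n$. For prime powers, we show that the linear quasigroup is the unique maximizer once $n\ge3(\log_2q)^3$. For order 4, we give an exact formula for the number of autotopies, find all the values it takes, and classify the minimizers of even arity.

## 1. Introduction

Let $|\Sigma|=q\ge2$ and $n\ge2$. An *$n$-ary quasigroup of order $q$* is a map $f:\Sigma^n\to\Sigma$ that is bijective in each argument. We identify it with its *code*
$$M=\{(x_0,\dots,x_n):x_0=f(x_1,\dots,x_n)\}.$$
Thus any $n$ coordinates of a codeword can be chosen freely, and they determine the remaining one.

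An *isotopy* is a tuple $(g_0,\dots,g_n)$ of permutations of $\Sigma$, acting coordinatewise. The isotopies preserving $M$ form the *autotopy group* $\operatorname{Atp}(M)$. For a prime power $q=p^d$, a code is *linear* if it is isotopic to the code of $x_1+\dots+x_n$ on $\mathbb F_p^d$.

### Previous results

To my knowledge, the best results for order 4 are those of Gorkunov, Krotov and Potapov [2]. They proved
$$2^{\lfloor n/2\rfloor+2}\le|\operatorname{Atp}(M)|\le6\cdot4^n .$$
They showed that only linear codes attain the upper bound, that the next value is $2\cdot4^n$, and that the lower bound is sharp for $n\ge5$. They classified the minimizers for odd $n$ and noted that their method does not apply to even $n$.

For arbitrary order, Browning, Stones and Wanless [1] proved that a Latin square ($n=2$) has at most $q^2\gamma(q)$ autotopies, where
$$\gamma(q)=\prod_{0\le i<\lfloor\log_2q\rfloor}(q-2^i).$$
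The same argument gives $q^n\gamma(q)$ for all $n$ (Lemma 6 below). Krotov and Potapov [4] constructed many codes with transitive autotopy groups and studied those of orders 4 and 5.

### New results

Let $\alpha(q)$ be the maximum of $|\operatorname{Aut}(H)|$ over all groups $H$ of order $q$. Let $\tau(q)$ be the number of divisors of $q$.

**Theorem 1.** For every $q\ge2$ and $n>(q!)^{\tau(q)-1}$, the maximum number of autotopies of an $n$-ary quasigroup of order $q$ is exactly $\alpha(q)\,q^n$.

The constant 6 in [2] is $\alpha(4)$. For prime $q$, Theorem 1 replaces the factor $\gamma(q)=q^{\Theta(\log q)}$ by $q-1$.

**Theorem 2.** Let $q=p^d$. Assume $n\ge2$ if $p=2$, and $n\ge3(\log_2q)^3$ if $p$ is odd. Then
$$|\operatorname{Atp}(M)|\le|GL(d,p)|\,q^n,$$
with equality if and only if $M$ is linear.

The threshold in Theorem 1 is probably far from optimal, but it cannot be replaced by $o(\log q)$ (Remark 8). We do not classify the maximizers when $q$ is not a prime power.

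**Theorem 3.** The numbers of autotopies of $n$-ary quasigroups of order 4 are exactly $6\cdot4^n$ and the numbers $2^m$ with $m\in S_n$, where
$$S_n=\{\lfloor n/2\rfloor+2,\ \lfloor n/2\rfloor+3,\ \dots,\ 2n+1\}\qquad(n\ge6),$$
$$S_2=\{5\},\qquad S_3=\{4,6,7\},\qquad S_4=\{5,\dots,9\},\qquad S_5=\{4\}\cup\{6,\dots,11\}.$$

Theorem 3 follows from an exact formula (Theorem 12), which writes the excess over the lower bound as a sum of nonnegative terms. The formula also classifies the minimizers for even $n$ (Theorem 13).

For $q\le3$ all codes are isotopic. The following simple observation settles the minimum for the remaining orders.

**Proposition 4.** There is an $n$-ary quasigroup of order $q$ with trivial autotopy group if $q\ge7$ and $n\ge2$, and also if $q\in\{5,6\}$ and $n\ge4$.

## 2. Preliminaries

Throughout, $G=\operatorname{Atp}(M)$ and $L=\log_2q$. Let $\pi_i:G\to\operatorname{Sym}(\Sigma)$ be the action on coordinate $i$, and let $K_i=\ker\pi_i$.

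Given a codeword $z$, we can relabel each coordinate so that $z=(0,\dots,0)$ and $f(0,\dots,0,a,0,\dots,0)=a$ for every symbol $a$ in every position. We call this *normalizing at $z$*. Then $M$ contains the words $e_i(a)$, $1\le i\le n$, with $a$ in positions $0$ and $i$ and zeros elsewhere.

An element $g$ of the stabilizer $G_z$ maps $e_i(a)$ to $e_i(g_0a)$, so $g_i=g_0$ for all $i$. Hence $G_z$ is the group of automorphisms of $f$ that fix $0$. In particular $K_i\cap G_z=1$ for every $z$, so **each $K_i$ acts semiregularly on $M$**.

For $R\le G_z$, let $F(R)\subseteq\Sigma$ be its set of fixed symbols. This set contains $0$ and is closed under $f$. So $R$ fixes exactly $|F(R)|^n$ codewords.

The next two lemmas are the standard subsquare argument; compare [1].

**Lemma 5.** If $R,R'\le G_z$ and $F(R)\subsetneq F(R')$, then $|F(R')|\ge2|F(R)|$.

*Proof.* Take $a\in F(R')\setminus F(R)$. The symbols $f(a,b,0,\dots,0)$ with $b\in F(R)$ are distinct and lie in $F(R')$. If $R$ fixed one of them, it would fix $a$. ∎

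Put $R_0=G_z$ and $F_i=F(R_i)$. While $F_i\ne\Sigma$, choose $a_{i+1}\notin F_i$ and let $R_{i+1}$ be its stabilizer in $R_i$. The chain ends with $R_k=1$, and
$$|G_z|=\prod_{i<k}[R_i:R_{i+1}]\le\prod_{i<k}(q-|F_i|).\tag{1}$$
By Lemma 5, $|F_i|\ge2^i$, and so $k\le L$. This proves:

**Lemma 6.** In every code, the stabilizer of a codeword has order at most $\gamma(q)\le q^L$.

The *composition* of codes $M'$ and $M''$ along one common coordinate is the code
$$\{(u,w):(u,t)\in M'\text{ and }(t,w)\in M''\text{ for some }t\in\Sigma\}.$$

**Lemma 7** ([2]). Autotopies of the composition correspond bijectively to pairs of autotopies of $M'$ and $M''$ that agree on the common coordinate.

*Proof.* Let $\varphi(u)$ and $\psi(w)$ be the values of $t$ determined by $u$ and by $w$. Both maps are onto $\Sigma$. An isotopy $(g',g'')$ preserves the relation $\varphi(u)=\psi(w)$ exactly when $\varphi g'=\theta\varphi$ and $\psi g''=\theta\psi$ for some permutation $\theta$. This $\theta$ is unique. ∎

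## 3. The maximum for every order

*Proof of Theorem 1.* Let $H$ be a group of order $q$ and let $f=x_1\cdots x_n$. For $c_0=1$ and any $c_1,\dots,c_n\in H$, the maps
$$x_0\mapsto x_0c_n,\qquad x_i\mapsto c_{i-1}^{-1}x_ic_i\quad(1\le i\le n)$$
form an autotopy. These autotopies act transitively on the code (compare [4]). The stabilizer of $(1,\dots,1)$ is $\operatorname{Aut}(H)$. So this code has $|\operatorname{Aut}(H)|\,q^n$ autotopies, and the bound is attained.

For the upper bound, we may assume $|G|\ge q^n$. Normalize at a codeword $z$. We shall find two arguments in which $f$ restricts to a group operation.

Since $K_0$ is semiregular, its number of orbits on $M$ is
$$m=\frac{q^n}{|K_0|}=\frac{q^n\,|\pi_0(G)|}{|G|}\le q!.$$
For $1\le i\le n$, let $A_i$ be the set of $K_0$-orbits of the words $e_i(a)$, $a\in\Sigma$. Coordinate $0$ is constant on each such orbit. Therefore $|A_i|=q$, and $|A_i\cap A_j|$ is the number of symbols $a$ for which $e_i(a)$ and $e_j(a)$ lie in the same $K_0$-orbit.

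For $i\ne j$, consider the subgroup
$$D_{ij}=\{g\in K_0:\ g_l(0)=0\text{ for all }l\notin\{i,j\}\}.$$
It acts semiregularly on coordinate $i$. Indeed, if $g\in D_{ij}$ and $g_i(b)=b$, then $g$ fixes every entry of $e_i(b)$ except possibly the $j$th. So $g$ fixes this codeword, and $g=1$.

If $g\in K_0$ maps $e_j(a)$ to $e_i(a)$, then $g\in D_{ij}$ and $g_i(0)=a$. Conversely, let $g\in D_{ij}$ and $a=g_i(0)$. Then $g\,e_j(a)$ agrees with $e_i(a)$ outside position $j$, so these two codewords are equal. It follows that
$$|A_i\cap A_j|=|D_{ij}|,\qquad\text{and this number divides }q.$$

The Ray-Chaudhuri–Wilson theorem [6] states that a family of distinct $q$-subsets of an $m$-set, whose pairwise intersections have $t$ different sizes, has at most $\binom mt\le m^t$ members. If the $A_i$ were distinct, we would have $t\le\tau(q)-1$ and hence $n\le(q!)^{\tau(q)-1}$. So $A_i=A_j$ for some $i\ne j$. For this pair, $D_{ij}$ is transitive on coordinate $i$.

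Let $x\circ y$ be the value of $f$ with $x$ in position $i$, $y$ in position $j$, and zeros elsewhere. This is a binary quasigroup with identity $0$. Given $a\in\Sigma$, choose $g\in D_{ij}$ with $g_i(0)=a$. Then
$$g_i(x)\circ g_j(y)=x\circ y\qquad\text{for all }x,y.$$
Setting $x=0$ shows that $g_j$ is the inverse of $y\mapsto a\circ y$. In particular $g_j(a)=0$, so setting $y=a$ gives $g_i(x)=x\circ a$. Replacing $y$ by $a\circ y$ now gives
$$(x\circ a)\circ y=x\circ(a\circ y).$$
Hence $(\Sigma,\circ)$ is a group. The stabilizer $G_z$ acts faithfully on it by automorphisms. Thus $|G|\le q^n|G_z|\le\alpha(q)\,q^n$. ∎

**Remark 8.** The conclusion of Theorem 1 fails when $q=2^d-1$ and $2\le n\le d/3-1$. On $\mathbb F_2^d\setminus\{0\}$, define a quasigroup by $x*x=x$ and $x*y=x+y$ for $x\ne y$. Any $n$-ary iterate of $*$ has at least
$$|GL(d,2)|\ge2^{d(d-1)}>q^{d-1}$$
autotopies. On the other hand, a group of odd order $q$ is generated by at most $\log_3q<2d/3$ elements. So $\alpha(q)\,q^n\le q^{2d/3+n}\le q^{d-1}$.

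## 4. Prime powers

Let $q=p^d$. Write $N_p$ for the largest power of $p$ dividing an integer $N$, and put $N_{p'}=N/N_p$. Subquasigroups need not satisfy Lagrange's theorem. We show that fixed subquasigroups do satisfy it when $G$ is large.

**Lemma 9.** Let $p$ be odd, $n\ge3L^3$ and $|G|\ge q^n$. For every codeword $z$ and every $R\le G_z$, the number $r=|F(R)|$ is a power of $p$.

*Proof.* Put $s=q^L=2^{L^2}$. By Lemma 6, all codeword stabilizers have order at most $s$. So every $G$-orbit on $M$ has size at least $q^n/s$, and there are at most $s$ orbits.

We first bound $|G|_{p'}$. Choose symbols $w_1,\dots,w_n$ in coordinates $1,\dots,n$ successively. Take $w_j$ in a smallest orbit, on coordinate $j$, of the subgroup fixing the symbols already chosen. The size $o_j$ of this orbit is either $q$ or at most $q/2$. Suppose the second case occurs $e$ times. For the resulting codeword $w$,
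$$q^n\le|G|=|G_w|\,o_1\cdots o_n\le s\,q^n2^{-e}.$$
So $e\le L^2$, and the same factorization of $|G|$ gives
$$|G|_{p'}\le s\,(q/2)^{L^2}=s^L.\tag{2}$$

We may assume $R\ne1$. Choose elements of $R$ one at a time, each reducing the common set of fixed symbols. By Lemma 5, each choice at least halves this set. So, without changing $F(R)$, we may assume $R=\langle h_1,\dots,h_k\rangle$ with $1\le k\le L$.

Let $C$ be the centralizer of $R$ in $G$. Let $\Omega$ be the set of the $r^n$ codewords fixed by $R$. For any codeword $y$, we have $gy\in\Omega$ exactly when
$$(g^{-1}h_1g,\dots,g^{-1}h_kg)\in(G_y)^k.$$
Each tuple arises from at most $|C|$ elements $g$. So the orbit $Gy$ meets $\Omega$ in at most $|G_y|^{k-1}|C|$ points. Summing over the orbits gives
$$r^n\le s^L|C|.\tag{3}$$

A Sylow $p$-subgroup of $C$ acts on $\Omega$. Its orbit sizes are powers of $p$ with sum $r^n$, so one of them is at most $(r_p)^n$. Therefore
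$$|C|_p\le s\,(r_p)^n.\tag{4}$$
Since $|C|_{p'}\le|G|_{p'}$, inequalities (2)–(4) give
$$(r_{p'})^n\le s^{2L+1}=2^{2L^3+L^2}<2^n .$$
Hence $r_{p'}=1$. ∎

*Proof of Theorem 2.* Linear codes attain the bound, by the first paragraph of Section 3. All codes of order 2 are linear. So assume $q>2$ and $|G|\ge q^n$, and normalize at a codeword $z$.

In (1) we have $|F_i|\ge p^i$. This follows from Lemma 5 if $p=2$, and from Lemma 9 if $p$ is odd. Thus $k\le d$ and
$$|G|\le q^n|G_z|\le q^n\prod_{i<d}(q-p^i)=|GL(d,p)|\,q^n.$$

Suppose equality holds. Then $G$ is transitive on $M$. Every factor $q-p^i$ is at least 2, so $k=d$, $|F_i|=p^i$, and $R_i$ is transitive on $\Sigma\setminus F_i$ for $i<d$. In particular, every $\pi_j(G)$ is 2-transitive, and it is 3-transitive if $p=2$.

*Step 1: $K_0\ne1$.* Put $t=1$ if $p$ is odd and $t=2$ if $p=2$. Let $A=\{0,a_1,\dots,a_t\}$. The set $F_t\setminus A$ is nonempty and has fewer than $p$ elements. Choose $c$ in it.

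Let $X\le G$ be the pointwise stabilizer of $A$ in coordinate $0$. We claim that $X$ fixes $c$ in that coordinate. We have $R_t\le X$ and
$$[G:X]=q(q-1)\cdots(q-t),\qquad[G_z:R_t]=(q-1)\cdots(q-t).$$
Hence $[X:R_t]=q^{n-1}$. Since $R_t$ fixes $c$, the size of the $X$-orbit of $c$ is a power of $p$. It is less than $q$, so it is at most $q/p$.

The set $\Sigma\setminus F_t$ is either empty or a single $R_t$-orbit of size at least $q-q/p\ge q/p$. So the $X$-orbit of $c$ cannot meet it. That orbit therefore lies in $F_t\setminus A$, has size less than $p$, and equals $\{c\}$. This proves the claim.

Consequently, the orbit of $(0,a_1,\dots,a_t,c)$ under $\pi_0(G)$ has $q(q-1)\cdots(q-t)$ elements. By $(t+1)$-transitivity, deleting any one position maps this orbit onto the set of $(t+1)$-tuples of distinct symbols. By counting, this map is a bijection.

If $t=1$, add to the orbit all words $(x,x,x)$. If $t=2$, add all words of length 4 in which every symbol occurs an even number of times. In both cases we obtain a code of order $q$ that contains the zero word, and $\pi_0(G)$ acts on it diagonally. Lemma 6, applied to this code, gives $|\pi_0(G)|\le q\gamma(q)$.

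If $p=2$, then $q\gamma(q)<q^n\gamma(q)=|G|$. If $p$ is odd, then $q\gamma(q)\le q^{1+L}<q^n\le|G|$. So $K_0\ne1$.

*Step 2: $M$ is linear.* Each $K_i$ is semiregular on $q^n$ points, so it is a normal $p$-subgroup of $G$. Hence $P=K_0K_1\cdots K_n$ is a nontrivial normal $p$-subgroup.

Suppose $\pi_i(P)\ne1$. The elements of order at most $p$ in its centre form a nontrivial normal subgroup of the 2-transitive group $\pi_i(G)$. This subgroup is therefore transitive. A transitive abelian permutation group is regular and is its own centralizer. So $\pi_i(P)$ itself is regular and elementary abelian, and $\pi_i(G)$ lies in its normalizer $AGL(d,p)$.

This applies to at least one $i$. For that $i$,
$$|K_i|\ge|G|/|AGL(d,p)|=q^{n-1}.$$
So $K_i$ is transitive on the codewords with any given $i$th entry. Since $\pi_i(P)$ is transitive, $P$ is transitive on $M$. Therefore every $\pi_j(P)$ is nontrivial, and hence regular and elementary abelian.

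Identify each coordinate with $\mathbb F_p^d$ so that $P$ acts by translations and $z=0$. Then $M=Pz$ is an additive subgroup. Thus $f=\sum_jB_jx_j$ with invertible matrices $B_j$, and $M$ is linear. ∎

## 5. An exact formula for order 4

### 5.1 Semilinear codes

A code of order 4 is *semilinear* if all its words satisfy an equation $\sum_ex_e=0$ over $\mathbb F_2$, where $x_e$ is a balanced Boolean function of the symbol in coordinate $e$. Krotov and Potapov [3] proved that every code of order 4 is semilinear or is a composition of two codes of length at least 3.

In a semilinear code, choose any functions $y_e$ such that each $(x_e,y_e):\Sigma\to\mathbb F_2^2$ is a bijection. Let $E=\{x:\sum_ex_e=0\}$. For fixed $x\in E$, the admissible vectors $y$ form a code of order 2, that is, a parity class. So the code has the form
$$C(\lambda)=\Big\{(x,y):x\in E,\ \sum_ey_e=\lambda(x)\Big\},\qquad\lambda:E\to\mathbb F_2 .$$
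Conversely, every $\lambda$ gives a code (see also [3]). If $\lambda$ is affine, this code is linear.

Write $D_a\lambda(x)=\lambda(x+a)+\lambda(x)$, and let
$$W(\lambda)=\{a\in E:D_a\lambda\text{ is affine}\}.$$
This is a subspace, because $D_{a+a'}\lambda(x)=D_a\lambda(x+a')+D_{a'}\lambda(x)$.

**Lemma 10.** If $\lambda$ is not affine, the autotopies of $C(\lambda)$ are exactly the maps
$$(x_e,y_e)\mapsto(x_e+a_e,\ y_e+c_ex_e+b_e)$$
with $a\in E$ and $D_a\lambda(x)=\sum_e(c_ex_e+b_e)$ on $E$. In particular, if the length is $n+1$, then
$$\log_2|G|=n+1+\dim W(\lambda).\tag{5}$$

*Proof.* The code fills half of the hyperplane $\sum x_e=0$ and is not an affine subspace. So this hyperplane is its affine hull. Every permutation of $\mathbb F_2^2$ is affine, so every autotopy preserves the hyperplane. This forces the displayed form with $a\in E$. Substituting into the equation of $C(\lambda)$ gives the condition on $D_a\lambda$.

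For each $a\in W(\lambda)$ there are 2 choices of $c$ and $2^n$ choices of $b$. This gives (5). ∎

### 5.2 Trees

Let $T$ be a tree with $n+1$ leaves. Its other vertices, called *nodes*, are required to have degrees $d_v\ge3$. Then
$$\sum_v(d_v-2)=n-1.\tag{6}$$
An edge joining two nodes is *inner*. The other edges are *leaf edges*.

For each node $v$, let $E_v$ be the space of even-weight binary vectors indexed by the edges at $v$. Choose a non-affine function $\lambda_v:E_v\to\mathbb F_2$. Compose the codes $C(\lambda_v)$ along all inner edges $e=uv$, using the identification
$$(x_{u,e},y_{u,e})=(y_{v,e},x_{v,e}).\tag{7}$$
Call the resulting code $M(T,\lambda)$. The next lemma is the reduced decomposition of [2], written in coordinates.

**Lemma 11.** Every nonlinear code of order 4 is isotopic to some $M(T,\lambda)$.

*Proof.* By repeated use of [3], the code is a composition of semilinear codes along a tree. Choose such a tree with the fewest nodes. If it has one node, we are done.

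Suppose $x_{u,e}+x_{v,e}$ is constant for an inner edge $e=uv$. Adding the equations at $u$ and $v$ shows that the composition of these two codes is semilinear. This contradicts minimality.

A linear code satisfies an equation $\sum x_e=0$ with any prescribed balanced function in a prescribed coordinate. So, by the same argument, no node carries a linear code.

On each inner edge, $x_{u,e}$ and $x_{v,e}$ are balanced and their sum is not constant. Hence $(x_{u,e},x_{v,e})$ is a bijection onto $\mathbb F_2^2$, and we may define the functions $y$ on inner edges by (7). ∎

Formula (5) covers trees with one node. Suppose now that $T$ has $V\ge2$ nodes. Following [2], call a node *bald* if it has no leaf edge. Put $\beta_v=1$ if $v$ is bald, and $\beta_v=0$ otherwise. Define the subspace
$$U_v=\{a\in E_v:\ D_a\lambda_v\text{ is an affine function of the leaf coordinates at }v\},$$
and let $u_v=\dim U_v$.

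If $v$ is bald and $a\in U_v$, then $D_a\lambda_v$ is a constant that depends linearly on $a$. We can therefore define a linear map
$$\Phi:\bigoplus_vU_v\to\mathbb F_2^{\{\text{bald nodes}\}},\qquad\Phi(a)_v=D_{a_v}\lambda_v+\sum_{e=wv}a_{w,e},$$
where the sum runs over the edges at $v$. Let $\nu=\dim\ker\Phi$ and $\kappa=\dim\operatorname{coker}\Phi$.

**Theorem 12.** Let $M=M(T,\lambda)$ with $V\ge2$, and put $\delta_v=d_v-4+u_v+\beta_v$. Then every $\delta_v\ge0$, and
$$\log_2|G|=n+1-V+\sum_vu_v+\kappa,\tag{8}$$
$$2\log_2|G|=n+3+\sum_v\delta_v+\nu+\kappa.\tag{9}$$

*Proof.* By Lemma 7, an autotopy of $M$ is a family of autotopies of the codes $C(\lambda_v)$ that agree on inner edges. By Lemma 10 and (7), agreement on $e=uv$ means
$$c_{u,e}=c_{v,e}=0,\qquad b_{u,e}=a_{v,e},\qquad b_{v,e}=a_{u,e}.$$
So we must count the choices of $a_v\in E_v$ for all nodes, and of $b_\ell,c_\ell$ for all leaf edges, such that at each node $v$
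$$D_{a_v}\lambda_v(x)=\sum_{\ell\text{ leaf edge at }v}(c_\ell x_\ell+b_\ell)+\sum_{e=wv\text{ inner}}a_{w,e}.$$

This equation requires $a_v\in U_v$. Since $v$ has an inner edge, its leaf coordinates are linearly independent on $E_v$. So $a_v$ determines the $c_\ell$.

If $v$ has $k\ge1$ leaf edges, there remain $2^{k-1}$ choices for its $b_\ell$. If $v$ is bald, the equation says $\Phi(a)_v=0$. Hence
$$\log_2|G|=n+1-\Big(V-\sum_v\beta_v\Big)+\nu .$$
Rank–nullity gives $\nu+\sum\beta_v=\kappa+\sum u_v$, which proves (8). Adding the two expressions for $\log_2|G|$ and using (6) gives (9).

It remains to show $\delta_v\ge0$. Let $I_v\le E_v$ consist of the vectors that vanish on the leaf edges. Its dimension is one less than the number of inner edges at $v$. If $\lambda_v$ is quadratic with associated alternating form $B$, then $D_a\lambda_v=B(a,\cdot)+\text{const}$. So
$$U_v=I_v^{\perp}\quad\text{with respect to }B.\tag{10}$$
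If $d_v=3$, then $\dim E_v=2$, $\lambda_v$ is quadratic, and $B$ is nondegenerate. By (10), $u_v$ equals the number of leaf edges at $v$. Thus $u_v+\beta_v\ge1$ and $\delta_v\ge0$. For $d_v\ge4$ the inequality is immediate. ∎

As in [2], a node of degree 3 is a *bridge* if it has one leaf edge, and a *fork* if it has two. An *end node* is a node with exactly one inner edge. We shall use three facts.

* A bridge has $u_v=1$ and $U_v=I_v$. A fork has $u_v=2$ and $U_v=E_v$.
* At an end node, the leaf coordinates form a coordinate system on $E_v$. So $U_v=W(\lambda_v)$.
* If a Boolean function of $j\ge3$ variables has degree $j$, then its derivative in every nonzero direction has degree $j-1\ge2$. (Take that direction as a basis vector.) So $u_v=0$ whenever $\deg\lambda_v=d_v-1\ge3$. We call such a node *full*.

## 6. The spectrum for order 4

*Proof of Theorem 3.* Linear codes have $6\cdot4^n$ autotopies. By Lemma 11, (5) and (8), every other code has $2^m$ autotopies for some integer $m$.

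*Bounds.* For one node, (5) gives $n+1\le m\le2n+1$. For $V\ge2$, formula (9) gives
$$m\ge\lceil(n+3)/2\rceil=\lfloor n/2\rfloor+2.$$
Also, by (6) and (8),
$$m=2n-\sum_v\dim(E_v/U_v)+\kappa .$$
At a bald node $U_v\ne E_v$, because $\lambda_v$ is not affine. Since $\kappa$ is at most the number of bald nodes, $m\le2n$.

*Constructions.* Any degrees $d_v\ge3$ satisfying (6) can be realized with the nodes arranged in a path. Such a tree has no bald nodes, so $\kappa=0$. Formulas (5) and (8) give the following values.

| Nodes | Range | $m$ |
|---|---|---|
| one quadratic node | $n\ge2$ | $2n+1$ |
| two quadratic nodes | $n\ge3$ | $2n$ |
| two quadratic nodes with a bridge between them | $n\ge4$ | $2n-1$ |
| one node with $\lambda=x_1\cdots x_j$ | $3\le j\le n$ | $2n+1-j$ |
| a node of degree 5 with $\lambda=x_1x_2x_3$, and a full node of degree $n-2$ | $n\ge6$ | $n$ |
| a path of $V$ full nodes | $2\le V\le(n-1)/2$ | $n+1-V$ |

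These values cover $S_n$ for every $n\ge2$. This completes the proof for $n\ge6$.

*Exclusions for $n\le5$.* If $n=2$, there is a single quadratic node, so $m=5$. If $n=3$, the tree consists of one quadratic node, one cubic node, or two forks. These give $m=7$, $4$ and $6$.

Let $n\in\{4,5\}$. It suffices to show that $m\le n$ forces $(n,m)=(5,4)$. If $m\le n$, then $V\ge2$ by (5), and $\sum u_v<V$ by (8). By (6), $\sum(d_v-2)\le4$.

If there were at least two forks, then $\sum u_v\ge4\ge V$. If there were exactly one fork, another end node would have degree at least 4. There would then be at most one further node, necessarily a bridge, and again $\sum u_v\ge V$.

So there is no fork, and at least two end nodes have degree at least 4. Hence $n=5$, and $T$ has exactly two nodes, both of degree 4. Each is cubic or quadratic, so $u_v\in\{0,3\}$. Since $\sum u_v<2$, both $u_v$ vanish, and $m=4$. ∎

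## 7. The minimizers of even arity

Following [2], join two nodes of $T$ whenever they are the two non-leaf neighbours of a bridge. The resulting graph is a forest, and its components are called *bunches*. Define the *weight* of a bunch to be its number of non-bald nodes.

Call a node *ordinary* if it is a bald node of degree 3, a bridge, or a non-bald node of degree 4 with cubic $\lambda_v$.

If $d_v=4$ and $\lambda_v$ is quadratic, then its alternating form is nonzero on a 3-dimensional space. It therefore has a unique nonzero radical vector, which we denote by $r_v$.

**Theorem 13.** Let $n\ge6$ be even. An $n$-ary quasigroup of order 4 has the minimum number $2^{n/2+2}$ of autotopies if and only if it is isotopic to some $M(T,\lambda)$ with $V\ge2$ that satisfies one of the following conditions.

1. All nodes are ordinary. One bunch has weight 0 or 2, and all other bunches have weight 1.
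2. Exactly one node $v$ is not ordinary. It is either a bald node of degree 4 with cubic $\lambda_v$, or a non-bald node of degree 5 with $U_v=0$. All bunches have weight 1.
3. Exactly one node $v$ is not ordinary. It has degree 4 and exactly one leaf edge, and $\lambda_v$ is quadratic. One bunch has weight 0, and all others have weight 1. The vector $r_v$ equals 1 on the leaf edge and on an edge joining $v$ to the bunch of weight 0.

*Proof.* Linear codes have too many autotopies, and so do codes with one node, by (5). For $V\ge2$, formula (9) shows that the minimum is attained exactly when
$$\sum_v\delta_v+\nu+\kappa=1.\tag{11}$$

*Nodes with $\delta_v\le1$.* Such a node has degree at most 5. A quadratic node of degree 4 has $r_v\in U_v$, so $\delta_v\ge1$. By (10), equality holds exactly when $v$ is not bald and $I_v+\langle r_v\rangle=E_v$. This means that $v$ has exactly one leaf edge and that $r_v$ equals 1 on it. Call such a node *special*.

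From the definition of $\delta_v$ we now see that $\delta_v=0$ exactly for ordinary nodes. Likewise, $\delta_v=1$ exactly for forks, special nodes, and the two kinds of node in condition 2.

At a fork, the vector supported on the two leaf edges lies in $\ker\Phi$. So a fork gives $\delta_v+\nu\ge2$, and (11) excludes it.

*The contribution of bridges.* Let $\Phi_0$ be the restriction of $\Phi$ to the sum of the spaces $U_v$ over all bridges. For a bridge, $U_v$ is spanned by the vector supported on its two inner edges. So the matrix of $\Phi_0$ is the vertex–edge incidence matrix of the forest of bunches, with the rows of non-bald nodes deleted.

Over $\mathbb F_2$, the columns of the incidence matrix of a tree form a basis of the even-weight vectors. Hence a bunch of weight $w\ge1$ contributes $w-1$ to $\dim\ker\Phi_0$ and nothing to the cokernel. A bunch of weight 0 contributes nothing to the kernel and 1 to $\dim\operatorname{coker}\Phi_0$. Therefore
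$$\dim\ker\Phi_0+\dim\operatorname{coker}\Phi_0=\sum_{\text{bunches}}|\text{weight}-1|.\tag{12}$$

*The three cases.* If all nodes are ordinary, then $\Phi=\Phi_0$. By (12), equation (11) is equivalent to condition 1.

Otherwise, (11) says that exactly one node $v$ is not ordinary, that $\delta_v=1$, and that $\Phi$ is bijective. If $v$ is of one of the two kinds in condition 2, then $U_v=0$ and again $\Phi=\Phi_0$. So (12) gives condition 2.

If $v$ is special, then $\Phi$ is obtained from $\Phi_0$ by adding the column $\Phi(r_v)$. It is bijective exactly when $\Phi_0$ is injective, has a one-dimensional cokernel, and does not have $\Phi(r_v)$ in its image. The first two requirements say that one bunch has weight 0 and all others have weight 1. The third says that $\Phi(r_v)$ has odd Hamming weight on the bunch of weight 0.

Since $T$ is a tree and $v$ is not a bridge, the three nodes adjacent to $v$ lie in different bunches. So the third requirement says that $r_v$ equals 1 on an edge from $v$ to the bunch of weight 0. This is condition 3. ∎

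For odd $n\ge5$, the right side of (11) is replaced by 0. Then (12) shows that the minimum is attained exactly when all nodes are ordinary and all bunches have weight 1. This recovers the criterion of [2].

## 8. The minimum for orders at least 5

*Proof of Proposition 4.* Phelps [5] proved that for every $q\ge7$ there is a Latin square of order $q$ whose Latin square graph has no nontrivial automorphism. In this graph, two cells are adjacent when they share a row, a column or a symbol. Such a square has trivial autotopy group. By Lemma 7, so does any composition of copies of it.

For $q=5$ and $q=6$, let $\circ$ be given by the following tables, with rows and columns indexed from 0:
$$\begin{matrix}0&1&2&3&4\\1&0&3&4&2\\2&4&0&1&3\\3&2&4&0&1\\4&3&1&2&0\end{matrix}\qquad\qquad\begin{matrix}0&1&2&3&4&5\\1&0&3&4&5&2\\2&3&0&5&1&4\\3&5&4&0&2&1\\4&2&5&1&0&3\\5&4&1&2&3&0\end{matrix}$$
Since $x\circ x=0$, the cell $(0,0)$ lies in a $2\times2$ subsquare with each of the other rows. We check that no other cell has this property.

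In the first table, the row pairs $\{1,2\}$ and $\{3,4\}$ contain no $2\times2$ subsquare. In the second, row 3 forms none with rows 1, 2, 4 or 5. So a cell with the property lies in row 0. In both tables, rows $\{0,1\}$ form a subsquare only in columns $\{0,1\}$, and rows $\{0,2\}$ form one only in columns $\{0,2\}$. So the cell lies in column 0.

Thus every autotopy of $\circ$ fixes the zero codeword. By Section 2, it is an automorphism fixing 0.

Let $\rho=(0\,1)$ and $\sigma=(0\,2)$, and put
$$f_4=\sigma\big(\rho(x_1\circ x_2)\circ x_3\big)\circ x_4 .$$
By Lemma 7, an autotopy of $f_4$ consists of three automorphisms $\rho\varphi\rho$, $\varphi$ and $\sigma\varphi\sigma$ of $\circ$. All three fix 0. So $\varphi$ fixes $0$, $1$, $2$ and $1\circ2=3$. These are more than half of the symbols, so $\varphi=1$ by Lemma 5.

For $n>4$, put $f_n=f_{n-1}\circ x_n$. An autotopy of $\circ$ with one trivial component is trivial. So Lemma 7 and induction show that $f_n$ has trivial autotopy group. ∎

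## References

1. J. Browning, D. S. Stones, I. M. Wanless, Bounds on the number of autotopisms and subsquares of a Latin square, *Combinatorica* 33 (2013), 11–22.
2. E. V. Gorkunov, D. S. Krotov, V. N. Potapov, On the number of autotopies of an $n$-ary quasigroup of order 4, *Quasigroups and Related Systems* 27 (2019), 227–250; arXiv:1903.00188.
3. D. S. Krotov, V. N. Potapov, $n$-Ary quasigroups of order 4, *SIAM J. Discrete Math.* 23 (2009), 561–570; arXiv:math/0701519.
4. D. S. Krotov, V. N. Potapov, Constructions of transitive latin hypercubes, *European J. Combin.* 54 (2016), 51–64; arXiv:1303.0004.
5. K. T. Phelps, Automorphism free Latin square graphs, *Discrete Math.* 31 (1980), 193–200.
6. D. K. Ray-Chaudhuri, R. M. Wilson, On $t$-designs, *Osaka J. Math.* 12 (1975), 737–744.
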